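# Characterizing the easy-to-find subgraphs from the viewpoint of many-one kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a hereditary graph class $\mathcal F$, the problem $\mathcal F$-Subgraph Test asks whether a pattern $H\in\mathcal F$ is a subgraph of a host graph $G$. The parameter is $|V(H)|$. Jansen and Marx classified its polynomial-time cases and gave a criterion for polynomial Turing kernels, but left the classification for polynomial many-one kernels open. Assuming $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$, we prove two dichotomies for (randomized) many-one kernels.

The first covers every hereditary class, up to two edges. If $\mathcal F$ satisfies an explicit structural condition, then it has a polynomial kernel even after any fixed number of edge edits in the patterns. Otherwise two edits already rule out such a kernel. The constant two is optimal. The second dichotomy is exact. It covers every hereditary class whose nonbipartite components have bounded size, and in particular every hereditary class of bipartite graphs.

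## 1 Introduction

Subgraph Test asks for an *embedding* of $H$ in $G$, that is, an injective map that sends edges to edges. Restricting $H$ to a hereditary class $\mathcal F$ gives the problem $\mathcal F$-Subgraph Test. Jansen and Marx [7] proved that it is solvable in randomized polynomial time if $\mathcal F$ is matching-splittable, and NP-hard otherwise.

**Kernels and Turing kernels.** Let $k=|V(H)|$. A polynomial many-one kernel, below simply a *polynomial kernel*, computes in polynomial time one equivalent instance of size $k^{O(1)}$. A Turing kernel may query many such instances. Theorem C of [7] gives a polynomial Turing kernel for every splittable class, and hardness evidence for all other hereditary classes.

For many-one kernels, [7] gives a sufficient condition (being small/thin), two further positive examples and two negative examples. For instance, one subdivided star plus many copies of $P_3$ admits a polynomial kernel, while two subdivided stars plus many copies of $P_3$ do not. Dell and Marx [3] and Koana and Kumabe [9] studied the related question of kernel exponents for packing a fixed graph. We know of no later progress on the classification.

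**Our results.** Let $\mathcal F^{\pm q}$ consist of the graphs obtained from members of $\mathcal F$ by adding or deleting at most $q$ edges. This class is again hereditary. Being matching-splittable and being splittable are both preserved by this operation. Our first theorem identifies the corresponding property for many-one kernels. All properties are defined in Section 2.

> **Theorem A.** Let $\mathcal F$ be a hereditary class. If $\mathcal F$ is tame, then $\mathcal F^{\pm q}$-Subgraph Test has a polynomial kernel for every fixed $q\ge0$. Otherwise $\mathcal F^{\pm2}$-Subgraph Test has no polynomial kernel, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.

One edit would not suffice (Proposition 6.2). When all large components are bipartite, we determine the boundary without any edits.

> **Theorem B.** Let $\mathcal F$ be a hereditary class whose connected nonbipartite members have bounded size. Suppose there is a $c$ such that every $H\in\mathcal F$ is $c$-matching-splittable, is $c$-small/thin, or has a $c$-good skeleton. Then $\mathcal F$-Subgraph Test has a polynomial kernel. If there is no such $c$, then it has none, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.

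The exact boundary is delicate even for forests. Take a star and a subdivided star, each with $n$ leaves. Join their centers to a new vertex, attach a path of length $r$ to that vertex, and call the result $T_{r,n}$. The hereditary closure of the graphs $T_{r,n}+n\cdot P_3$ has a polynomial kernel for every fixed $r$. For $T_{r,n}+n\cdot K_{1,n}$, the positive cases are exactly $r\le3$.

We do not obtain an exact classification for all hereditary classes. Theorem A determines the answer only up to two edges for classes with arbitrarily large connected nonbipartite members. Like the algorithm in [7], our kernels use exact matching, so they are randomized, with a small probability of false negatives. The lower bounds apply to such kernels as well.

**Our techniques.** The Turing kernel of [7] tries every image of a bounded set $S\subseteq V(H)$. We show that $k^{O(1)}$ images suffice. Part of a solution can be confined to a small marked set. The rest can be exchanged for any other placement that agrees with it in a bounded number of counts.

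The lower bounds build on the instance selectors and alternating paths of [7, Section 8]. We encode each input as the neighborhood of a selector and check it with a universal packing gadget.

## 2 Outline

### 2.1 Characterizing properties

Following [7], a graph is *$c$-matching-splittable* if deleting at most $c$ vertices leaves components with at most two vertices. A connected bipartite graph is *$c$-thin* if one side has at most $c$ vertices. A graph is *$c$-small/thin* if each component has at most $c$ vertices or is $c$-thin.

A set $S\subseteq V(H)$ is a *skeleton* if each component of $H-S$ has at most two vertices or is a star with no neighbor in $S$. We call these components *parts*. They come in three forms:

- a *single* has one vertex;
- a *leg* has two vertices and a neighbor in $S$;
- every other part is a *star*.

Write $N_S(v)=N(v)\cap S$. A leg $pq$ has *type* $\tau=(P,Q)=(N_S(p),N_S(q))$, considered up to exchanging $P$ and $Q$. Put $D_\tau=P\cup Q$. A *spoke* is an edge $uv$ with $u\in S$ and $v\notin S$, and such a vertex $u$ is a *hub*.

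**Definition 2.1.** A skeleton is *nested* if every leg type has one of two forms:

- $(D,D)$, where $D$ is the set of all hubs;
- $(D,\emptyset)$, where $D$ is comparable under inclusion with $N_S(v)$ for every $v\notin S$.

A graph is *$c$-tame* if at least one of the following holds:

1. It is $c$-matching-splittable.
2. Its components have at most $c$ vertices.
3. It has a skeleton of size at most $c$ with no legs.
4. It has a nested skeleton of size at most $c$ whose stars have at most $c$ vertices.

A class is *tame* if all its members are $c$-tame for one $c$.

Theorem B requires finer notions. A spoke $uv$ is *exposed* to $\tau$ if $u\notin D_\tau$ and neither ordering $(P,Q)$ of $\tau$ satisfies both $P\subseteq N(u)$ and $Q\subseteq N(v)$.

**Definition 2.2.** Let $Y$ be a component of $H-D_\tau$ that contains a spoke exposed to $\tau$ and is bipartite with sides $Y_1\subseteq S$ and $Y_2$. We call $Y$ *loose* for $\tau$ if it is a component of $H$ (it is then *detached*), or if some ordering $(P,Q)$ of $\tau$ satisfies the following.

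- **(L1)** The neighbors of $Y_1$ in $D_\tau$ lie in $P$, and those of $Y_2$ lie in $Q$. Every hub in $Y$ is adjacent to all of $P$.
- **(L2)** Every $a\in Y_2$ with a neighbor in $Q$ lies on a path $b,a,x_1,\dots,x_r$ inside $S\cap Y$, with $r\ge0$, such that $a$ has no further neighbor in $Y$ and the $x_i$ have no further neighbor in $H$. These paths are pairwise disjoint.

Such a vertex $a$ is a *connector*, and $x_1,\dots,x_r$ is its *tail*, of length $r$. A loose component contains no leg, since $Y_1\subseteq S$.

**Definition 2.3.** A skeleton of size at most $c$ is *$c$-good* if every leg type $\tau=(P,Q)$ satisfies the following.

- **(G1)** $P\setminus Q$ is completely adjacent to $Q$, and $Q\setminus P$ is completely adjacent to $P$.
- **(G2)** Every spoke exposed to $\tau$ lies in a component that is loose for $\tau$.
- **(G3)** If a component that is loose for $\tau$ has a connector, then:
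  - every component that is loose for another type is detached; and
  - either all stars have at most $c$ vertices, or all tails are short. Here *short* means length at most $3$ if $P$ or $Q$ is empty, and length at most $1$ otherwise.

### 2.2 Algorithms

A nested skeleton satisfies (G1) and has no exposed spokes, so it is good. Thus one algorithm, given in Section 4, provides the new positive cases of both dichotomies.

> **Theorem 2.4.** For every $c$, Subgraph Test has a polynomial kernel on patterns with a $c$-good skeleton.

### 2.3 Hard families

A family is *hard* if a polynomial kernel for its hereditary closure implies $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. We use the following graphs.

- A *subdivided star* is $K_{1,n}$ with each edge subdivided once.
- A *double broom* is a path of fixed odd length with $n$ leaves at each end.
- A *long fountain* is a triangle joined by one edge to the center of $K_{1,n}$.
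- A *kite* is $K_4$ minus an edge, with $n$ leaves at a vertex of degree two.

Section 5 proves that suitable families are hard. Section 6 finds one of them whenever the structural conditions fail.

## 3 Preliminaries

We use three results from [7], numbered as in its arXiv version. Throughout, $c$ is a constant.

**Lemma 3.1** ([7, Lemmas 5.4 and 5.5]). *Let $J$ be $c$-thin, or let $J$ have at most $c$ vertices. In the latter case, each vertex of $J$ may be required to have its image adjacent to at most $c$ prescribed vertices of $G$. Given $k\ge|V(J)|$, one can compute in polynomial time a* representative set *$X$ of size $k^{O(1)}$ with this property: if $|Z|\le k$ and some copy of $J$ avoids $Z$, then some copy lies in $X\setminus Z$.*

**Lemma 3.2** ([7, Lemma 5.7]). *Suppose each component of $H-S$ has at most $c$ vertices or is a $c$-thin component of $H$. Given a map $S\to V(G)$, one can compute in polynomial time a set $X$ of size $k^{O(1)}$ such that the map extends to an embedding in $G[X]$ whenever it extends to one in $G$.*

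**Lemma 3.3** ([7, Theorem 2.2], based on [10]). *In a multigraph with a bounded number of edge colors, the existence of a matching with prescribed color counts can be decided in randomized polynomial time, with false negatives only.*

To prove that a family is hard, it suffices to give an *OR-composition* [1, 2, 5]. This is a polynomial-time map from a list of length-$n$ instances of an NP-hard problem to one instance with parameter $n^{O(1)}$, whose answer is their OR. By [4], it also excludes randomized kernels.

Every nonsplittable hereditary class is hard, by [7, Theorem 2.11 and Section 2.4] together with [1, 6]. We use one property of splittable classes: deleting a bounded number of vertices makes each member $c$-small/thin, for a fixed $c$.

The next lemma is a variant of Gallai's theorem on $A$-paths. A closely related result for bidirected graphs is in [11].

**Lemma 3.4.** *Let $M$ be a matching in a graph $G$ and $X$ a set of unmatched vertices. Either there are $r$ disjoint augmenting paths, each with an end in $X$, or a set of at most $4r$ vertices meets all such paths.*

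*Proof.* First let $X$ contain all unmatched vertices. If there are no $r$ disjoint augmenting paths, the Tutte–Berge formula gives a set $A$ such that $G-A$ has more than $|A|+|X|-2r$ odd components.

Call a vertex of $G-A$ *special* if it is unmatched or matched into $A$. Choose one special vertex in each odd component. Let $B$ consist of the other special vertices and the vertices of $A$ not matched into $G-A$. Then $|B|<2r$.

An augmenting path avoiding $B$ starts at a chosen vertex. It can leave a component only by a nonmatching edge, and it then enters another component through its chosen vertex, by a matching edge. It therefore never reaches a second unmatched vertex, a contradiction.

In general, take two copies of $(G,M)$ and add a matching edge between the two copies of each unmatched vertex outside $X$. Every augmenting path in this graph begins with a path of the desired kind in one copy. Conversely, each desired path gives an augmenting path, alone or together with its mirror image. Apply the first case with $2r$ and project to $G$. ∎

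## 4 Upper bounds

We prove Theorem 2.4. Assume $c\ge2$, and find a $c$-good skeleton $S$ by brute force. A *solution* is an embedding of $H$ in $G$.

It suffices to compute $k^{O(1)}$ maps $S\to V(G)$ such that one of them extends to a solution if any solution exists. The sets given by Lemma 3.2 for these maps then induce the kernel. For the analysis, assume that a solution exists.

### 4.1 Near and far parts

For $U\subseteq V(G)$, obtain $U^+$ by adding:

- for every $T\subseteq U$ with $|T|\le c+1$, a set of $k$ common neighbors of $T$, or all of them if there are fewer;
- a representative set for every $c$-thin component of $H$;
- a representative set for every part $J$ and every placement of $N(J)$ in $U$.

Then $|U^+|\le(|U|+k)^{O(1)}$. For $T$ as above, we have:

$(*)$ If $T$ has a common neighbor outside $U^+$, then it has $k$ common neighbors in $U^+$.

Let $U_0=\emptyset$ and $U_{i+1}=U_i^+$. Let $m_i$ be the maximum of $|\phi(S)\cap U_i|$ over all solutions $\phi$. Some $i\le3c$ has $m_i=m_{i+3}$. Write $U^j=U_{i+j}$, and fix a solution $\phi$ attaining $m_i$. Put
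$$S_0=S\cap\phi^{-1}(U^0),\qquad S_1=S\setminus S_0,\qquad f=\phi|_{S_0}.$$
Then $\phi(S_1)$ avoids $U^3$, and no solution maps more than $|S_0|$ vertices of $S$ into $U^3$. We call this property *maximality*. The algorithm tries all $k^{O(1)}$ choices of $i$, $S_0$ and $f$.

A part is *near* if its neighbors lie in $S_0$, and *far* otherwise. By Lemma 3.1, we may assume that $\phi$ maps all near parts into $U^1$. A detached loose component avoids $S_1$, since moving it into $U^1$ would otherwise contradict maximality.

For $P\subseteq S_0$, let $\mathcal N(P)$ be the common neighborhood of $f(P)$, with $\mathcal N(\emptyset)=V(G)$. For a near leg type $\tau=(P,Q)$, a *$\tau$-edge* is an edge of $G-f(S_0)$ with one end in $\mathcal N(P)$ and the other in $\mathcal N(Q)$.

A vertex $w\in U^1$ is a *pivot for $\tau$* if some $\tau$-edge meets $U^1$ in no vertex other than $w$. It is a *pivot for stars* if it has degree at least $k$.

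While modifying a solution, we may remove a near leg or star and *park* it by reserving an otherwise unused pivot for it. Parked parts can be restored one at a time at the end. This is clear for stars. For a leg parked on $w$, apply Lemma 3.1 with $Z$ the set of used or reserved vertices of $U^1\setminus\{w\}$.

A *far embedding* $\psi$ embeds $S$ and the far parts, extends $f$, and maps $S_1$ outside $U^3$. We make one omission. Suppose $vv'$ is a far leg, $v$ has no neighbor in $S_1$, and $\psi(v')\in U^2$. Then $v$ is left unmapped.

Such a vertex can also be restored at the end. Indeed, $v'$ has a neighbor $u\in S_1$, and $u$ is adjacent to all of $N(v)$ by (G1). By $(*)$, the set $\psi(N(v))$ has $k$ common neighbors.

Let $X_\psi$ be the set of vertices of $U^1$ occupied by far parts. We regard the restriction of $\phi$ as a far embedding too.

**Lemma 4.1.** *Every $w=\psi(v)\in X_\psi$ is a pivot for stars. Suppose $w$ is not a pivot for a near type $\tau$. Then $v$ is a single in a nondetached component $Y$ that is loose for $\tau$, it is adjacent to a hub in $Y\cap S_1$, and $w\notin\mathcal N(Q)$, where $(P,Q)$ is the ordering belonging to $Y$.*

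*Proof.* Some neighbor of $v$ is mapped outside $U^2$, so $(*)$ gives $\deg(w)\ge k$.

Let $uv^*$ be a spoke with $u\in S_1$, where $v^*=v$ if possible and $v^*$ is the other vertex of the leg otherwise. Its image meets $U^1$ at most in $w$. If the spoke is not exposed to $\tau$, its image is a $\tau$-edge and $w$ is a pivot.

Otherwise it lies in a loose component, which is not detached and contains no leg. Thus $v^*=v$ is a single. By (L1), $\psi(u)\in\mathcal N(P)$, so $w\in\mathcal N(Q)$ would again make $w$ a pivot. ∎

Let $B\subseteq U^1$ be a set of bounded size containing $f(S_0)$. The *color* of $w\in U^1$ records its neighbors in $B$, the types for which it is a pivot (including stars), and its identity if $w\in B$. There are boundedly many colors and $k^{O(1)}$ choices of $B$.

**Lemma 4.2.** *Given a coloring of $U^1$ with boundedly many colors, one can find $\psi|_S$ in randomized polynomial time for a far embedding $\psi$ with prescribed color counts in $X_\psi$, if one exists. One may additionally require the following.*

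1. *The singles with specified neighborhoods have their own prescribed color counts, and occupy at most one vertex of each set in a given family of disjoint sets.*
2. *$G_2-X_\psi$ has a matching of prescribed size, where $G_2$ is a given graph on vertices of $U^1\setminus f(S_0)$ and new vertices.*

*Proof.* Try every image of $S_1$ and build a multigraph. Represent each possible placement of a far leg by the corresponding edge. Represent the placement at $w$ of a single, or of a leg with an omitted vertex, by an edge from $w$ to a new vertex.

For (1), let all relevant placements in one set share their new vertex. For (2), add the edges of $G_2$. Color each edge by what it represents and by the colors of its ends in $U^1$. Apply Lemma 3.3 to each of the polynomially many admissible count vectors. ∎

The algorithm records one map $\psi|_S$ for each choice of the data described below. There are $k^{O(1)}$ choices. We show that the map recorded for the data of $\phi$ extends to a solution.

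### 4.2 Patterns without connectors

Suppose no component that is loose for a near type has a connector. Consider such a component $Y$ that is not detached, its ordering $(P,Q)$, and a hub $u\in Y\cap S_1$.

Fewer than $c$ singles adjacent to $u$ are mapped into $X_\phi\cap\mathcal N(P)$. Otherwise, map $Y_1$ into the images of $c$ of them, and map $Y_2$ to unused common neighbors of these images in $U^2$. Such neighbors exist by $(*)$. This is a solution by (L1), and it contradicts maximality.

Let $B$ consist of $f(S_0)$ and all these boundedly many images. By Lemma 4.1, for every near type $(P,Q)$, each vertex of $X_\phi\setminus B$ in $\mathcal N(P)\cup\mathcal N(Q)$ is a pivot for that type.

Let $X_\psi$ have the same color counts as $X_\phi$. There is a color-preserving bijection
$$\pi:X_\psi\setminus X_\phi\longrightarrow X_\phi\setminus X_\psi,$$
and both sets avoid $B$. Replace the far embedding of $\phi$ by $\psi$. For each near part that meets $X_\psi$, choose a vertex $w$ where it does. Move the part to $\pi(w)$ if it is a single, and park it on $\pi(w)$ otherwise. This gives a solution extending $\psi|_S$.

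### 4.3 Patterns with connectors

Now suppose some component that is loose for a near type $\tau$ has a connector. From here on, "loose" refers to $\tau$. Let $\lambda\le c$ be the largest number of vertices on a path in (L2).

Call stars and near legs of other types *soft*. A vertex of $U^1$ is *rich* if it is a pivot for stars and for all soft types. It is *strong* if it is also a pivot for $\tau$. By (G3) and Lemma 4.1, every $X_\psi$ consists of rich vertices.

Park every soft part that meets a rich vertex on such a vertex. Likewise, park every $\tau$-leg that meets a strong vertex. Put $t=2c^3$ and $\beta=2^{2^c}t$.

**Singles that cannot move.** Group the near singles into classes by neighborhood. Repeatedly declare a class *flexible* if at least $\beta$ of its possible images in $U^1\setminus(f(S_0)\cup X_\phi)$ are not occupied by singles of classes still undeclared. The classes that remain at the end are *rigid*.

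Let $Z$ be the set of possible images in $U^1$ of rigid singles. All but boundedly many vertices of $Z$ lie in $X_\phi$ or hold rigid singles. Let $B_0$ consist of $f(S_0)$, these exceptions, and both vertices of any unparked near leg that meets an exception.

Let $V'$ be the set of vertices in $U^1\setminus(Z\cup B_0)$ that are not strong. Let $G'$ be the graph on $V'$ consisting of the $\tau$-edges and the edges with no rich end.

**Probes.** Put $X'=X_\phi\cap V'$. No vertex of $X'$ is a pivot for $\tau$, so Lemma 4.1 assigns to each one a loose component and a hub of that component in $S_1$.

A *probe* is a path in $G'$ with at most $\lambda$ vertices that starts in $X'$, has no internal vertex in $X'$, and either has $\lambda$ vertices or ends at another vertex of $X'$. Its *kind* lists the hubs assigned to its ends in $X'$. Its first edge is a $\tau$-edge. By Lemma 4.1, its first vertex lies in $\mathcal N(P)$ and its second in $\mathcal N(Q)$, for the ordering belonging to the first vertex.

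For each kind, take a maximal family of disjoint probes. If it has at least $t$ members, call the loose components containing the listed hubs *released*. Otherwise, add its vertices to a set $B_1$.

Let $X^{\rm rel}$ consist of the vertices of $X'$ that belong to released components, and put $X^{\rm held}=X'\setminus X^{\rm rel}$. The bounded set $B_1$ meets every probe that starts in $X^{\rm held}$.

Let $G_1$ consist of $V'$, its $\tau$-edges, and one new vertex for each near single placed in $V'$, joined to its possible images. The $\tau$-legs and singles in $V'$ define a matching $M$ in $G_1$.

**Lemma 4.3.** *The graph $G_1-X^{\rm held}$ does not contain $6\beta$ disjoint $M$-augmenting paths, each with an end in $X^{\rm rel}$.*

*Proof.* Suppose it does. For each released component, greedily choose $2c$ probes from one large family, oriented to start at vertices of that component, so that all chosen probes are disjoint. Their union $T$ has at most $t$ vertices. We first vacate $T$.

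Process the flexible classes in reverse order of declaration. Move each single of the current class that lies in $T$ to a new vertex outside $T$, chosen among the $\beta$ vertices that witnessed flexibility. Add the new positions to $T$. This displaces singles only from classes that have not yet been processed. Each class at most doubles $T$, so there is always room, and finally $|T|\le\beta$.

Remove the at most $\beta$ near legs and stars that occupy $T$, whether parked or not. At least $5\beta$ of the augmenting paths avoid $T$, and hence avoid all removed matching edges. Augment along one of them for each removed $\tau$-leg, and remove any soft parts at their ends.

At most $3\beta$ soft parts have been removed, and at most $3\beta$ vertices of $X^{\rm rel}$ are needed for $T$ and the augmentations. Remove the released components. Since $|X^{\rm rel}|\ge6\beta$, we can park the removed soft parts on other vertices of $X^{\rm rel}$.

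It remains to embed each released component $Y$ again. Map its paths from (L2) along distinct probes among its first $c$. Map the rest of $Y_1$ to the first vertices of the other probes among these $c$. These first vertices are all adjacent to the image of one hub in $S_1$. By $(*)$, the rest of $Y_2$ fits into their common neighborhood in $U^2$.

If a probe is too short, then all $2c$ probes of $Y$ end in $X'$, next to the image of one hub in $S_1$. Continue the short probe by alternating between common neighbors in $U^2$ and last vertices of the other $c$ probes. The tails have at most $c$ vertices in total, so these suffice.

All released components now lie in $U^2$, and no other vertex of $S$ has moved. This contradicts maximality. ∎

Apply Lemma 3.4 to obtain a bounded set meeting these augmenting paths. Replace each of its vertices outside $V'$ by its $M$-partner. Let $B$ be its union with $B_0\cup B_1$, enlarged to contain every unparked near leg that it meets.

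Put $\Gamma=G'-B$, and call its components *pieces*. From now on, restrict $X^{\rm rel}$ and $X^{\rm held}$ to $\Gamma$. Let $G_2$ be the restriction of $G_1$ to $V(\Gamma)$ and the singles placed there. Let $\nu$ be the matching number of $G_2-X^{\rm held}$. We have two facts.

- **(F1)** No path of $\Gamma$ with $\lambda$ vertices starts in $X^{\rm held}$. Each piece contains at most one vertex of $X^{\rm held}$.
- **(F2)** $G_2-X_\phi$ has a matching of size $\nu$.

For (F2), compare the restriction of $M$ with a maximum matching of $G_2-X^{\rm held}$. None of the resulting augmenting paths ends in $X^{\rm rel}$.

**Exchanging vertices between pieces.** Refine the colors by recording whether a path of $\Gamma$ with $\lambda$ vertices starts at the vertex. Fix a depth-first search tree in every piece. By (F1), the trees meeting $X^{\rm held}$ have fewer than $2\lambda$ levels.

In all trees with fewer than $2\lambda$ levels, define the *shape* of a vertex from the bottom up. It records the color, the depths of the adjacent ancestors, and the number of children of each shape, truncated at $4\lambda c+4$. The *signature* of a vertex is the sequence of shapes from the root to it. There are boundedly many signatures.

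Call a set *admissible* if it has the same multiset of signatures as $X^{\rm held}$ and meets each piece at most once. A *fragment* is a component of the intersection of a placed near part with $\Gamma$, or a reserved vertex of $\Gamma$. Colors record adjacency to $B$ and pivot status, so a fragment may be replaced by any color-preserving copy.

**Lemma 4.4.** *Let $X$ and $\widetilde X$ be admissible. A placement of near parts and reserved vertices that avoids $X$ can be changed into one that avoids $\widetilde X$. The change occupies no new vertex outside $\Gamma$, and it keeps the singles, $\tau$-legs and reserved vertices of $\Gamma$ inside $\Gamma$, with each reserved vertex retaining its color.*

*Proof.* First suppose that every fragment in the pieces meeting $X\cup\widetilde X$ has at most $c$ vertices. Regard the vertices of $X$ as holes, and process the targets $w'\in\widetilde X$ one at a time.

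Choose an unprocessed hole $w$ with the signature of $w'$, and assume $w\ne w'$. Let $x,x'$ be the first vertices at which their paths from the roots differ. If the piece of $w'$ contains a hole other than $w$, call it $w''$.

Starting with $x,x'$, pair vertices of equal shape from the top down. A child of a paired vertex $y$ is *needed* if its subtree contains one of $w,w',w''$, or a vertex of a fragment through $y$ or an ancestor of $y$. Each vertex has at most $2\lambda c+2$ needed children. By the definition of shapes, we can pair children of equal shape so that all needed children on both sides are included and $w$ is eventually paired with $w'$.

Let $\sigma$ exchange paired vertices and fix the others. The highest vertex of a fragment is an ancestor of all its other vertices. Hence, if an edge of a fragment has a paired end, then its other end is paired on the same side or is a common ancestor of $x$ and $x'$. Since shapes record adjacent ancestors, $\sigma$ preserves that edge.

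Apply $\sigma$ to all fragments. The hole $w$ moves to $w'$, and $w''$ moves to the former piece of $w$. Each piece still contains at most one hole, and processed holes do not move.

It remains to treat large stars, for which (G3) says that tails are short. If both sets in $\tau$ are nonempty, then $\lambda\le3$. Every piece involved is then a star with a rich center, so fragments have at most two vertices and the argument above applies.

Otherwise $\tau=(\emptyset,Q)$ and $\lambda\le5$. There is no other leg type, since a spoke of a nondetached loose component would be exposed to it, contrary to (G3). Before each exchange, apply the following rule exhaustively.

> Suppose a leg in $\Gamma$ occupies $zp$, where $z$ is rich, and a star fragment $F$ is such that $F\cup\{p\}$ contains a $\tau$-edge. Move the leg to that edge and park the star on $z$.

Now construct $\sigma$ as above, treating every vertex of a star fragment as a separate fragment. Let $L$ be the matching formed by the legs in $\Gamma$. Let $O$ be the union of the components of $L\cup\sigma(L)$ that contain $w$, $w''$ or their images. Then $\sigma(O)=O$.

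Each of these components is a path starting at a rich vertex $z\notin\mathcal N(Q)$ from which no five-vertex path of $\Gamma$ starts. Only its other end $y$ could lie in a star fragment with more than one vertex. This is impossible:

- If the path has two vertices, then $y\in\mathcal N(Q)$, and the rule applies to the leg $\sigma(z)\sigma(y)$.
- If the path is $z,p,y$, then the rule applies to the leg $zp$.
- If the path is longer, a neighbor of $y$ in the fragment extends it to at least five vertices.

Thus every fragment meeting $O$ lies in $O$. Apply $\sigma$ on $O$ only. ∎

**The final exchange.** For a far embedding $\psi$, split $X_\psi\cap V(\Gamma)$ into $X_\psi^{\rm rel}$ and $X_\psi^{\rm held}$, according to whether the corresponding single belongs to a released component. Use Lemma 4.2 to require that:

- $X_\psi$ has the color counts of $X_\phi$;
- $X_\psi^{\rm held}$ is admissible; and
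- $G_2-X_\psi$ has a matching $M_\psi$ of size $\nu$.

The embedding $\phi$ satisfies these requirements by (F1) and (F2). They are determined by $B$, the rigid classes, the released components and boundedly many integers at most $|U^1|$. Hence there are $k^{O(1)}$ choices. We show that any such $\psi$ extends to a solution.

Remove the far embedding of $\phi$, and reserve each vertex of $X^{\rm rel}$ with a token. Every vertex of $X_\psi\setminus X_\phi$ outside $\Gamma$ avoids $B$ and is strong or in $Z$. It therefore holds at most a single or a parked part. Move these occupants along a color-preserving bijection, as in Section 4.2.

By Lemma 4.4, we can vacate $X_\psi^{\rm held}$ in place of $X^{\rm held}$. The tokens remain on rich vertices, and there are $|X_\psi^{\rm rel}|$ of them. The same lemma, applied in the other direction to the legs and singles described by a matching, shows that $M_\psi$ is maximum in $G_2-X_\psi^{\rm held}$.

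Let $M'$ be the matching of this graph given by the current $\tau$-legs and singles. For $w\in X_\psi^{\rm rel}$, consider the path of $M'\triangle M_\psi$ starting at $w$. It has even length, possibly zero, because $M_\psi$ is maximum. It ends at a vertex $y_w\in V(\Gamma)$ missed by $M'$, and these ends are distinct.

Switch all these paths. All singles and $\tau$-legs remain placed, and they now avoid $X_\psi^{\rm rel}$. Remove the tokens and soft parts that occupy the vertices $y_w$. At most $|X_\psi^{\rm rel}|$ objects are removed, so enough tokens remain to park the removed soft parts.

The near parts now avoid $X_\psi$, so $\psi$ extends to a solution. This proves Theorem 2.4. ∎

## 5 Lower bounds

**Lemma 5.1.** *Let $A\in\{P_3,K_3\}$. Let $J_n$ consist of $n\cdot A$ and a vertex adjacent to the same nonempty subset of each copy. Then $\{J_n\}$ is hard.*

*Proof.* Partitioning a graph into copies of $A$ is NP-hard [8]. By padding with disjoint copies of $A$, assume all inputs have $3n$ vertices and maximum degree below $n-1$. Add a universal vertex to each input and take the disjoint union. The distinguished vertex of $J_n$ must map to one of the added vertices. So $J_n$ embeds exactly when some input has a partition. ∎

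### 5.1 A universal packing gadget

Fix an NP-complete language $\mathcal L\subseteq\{0,1\}^*$. In all remaining compositions, the inputs are strings of a sufficiently large length $n$. We put $m=n^2$, and let $d$ be a constant larger than the fixed graphs involved.

By the Cook–Levin theorem and the usual splitting of variables, we can construct a CNF formula with clauses of at most three distinct variables, in which every variable occurs at most twice positively and once negatively. It has $2n$ distinguished unit clauses $(x_{j,b})$, for $j\le n$ and $b\in\{0,1\}$, with these properties:

- The other clauses are satisfiable together with all $(x_{j,s_j})$ exactly when $s\in\mathcal L$.
- They are not satisfiable together with both $(x_{j,0})$ and $(x_{j,1})$.

By inserting chains of implications, we ensure that $x_{j,b}$ has no other positive occurrence and that the distinguished clauses are at distance more than $d$ from each other.

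Let $A\in\{P_3,P_4,K_3,C_4\}$ have $\ell$ vertices. The gadget $\Lambda$ has one vertex, called an *agent*, for every variable and every clause.

- A variable agent is adjacent to the first vertices of two new paths with $\ell-1$ vertices. If $A$ is a cycle, it is also adjacent to their last vertices. The two ends of the first path are the *slots* of its positive occurrences, with a distinguished clause using the last vertex. The first vertex of the second path is the slot of its negative occurrence.
- If $A$ is a path, a clause agent is adjacent to the slots of its literals. Unless the clause is distinguished, its agent also has a pendant path with $\ell-2$ vertices.
- If $A$ is a cycle, a clause agent has, for each literal, a path with $\ell-1$ vertices whose ends are adjacent to it. The second vertex of this path is the slot, and the others are new.

The maximum degree is at most six, and every copy of $A$ contains an agent. A copy *serves* an agent if it contains that agent and no other. A copy serving a variable contains its negative slot or both positive slots. A copy serving a clause contains one of its slots.

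Consequently, all variables and a given set of clauses can be served by disjoint copies exactly when those clauses are satisfiable. For the converse direction, a true variable uses its second path and a false variable uses its first.

For $A\ne P_3$, the *port* $g_{j,b}$ is the agent of $(x_{j,b})$. The facts above remain true if leaves are attached to ports.

For $A=P_3$, attach a path with $3d+2$ vertices to the agent of $(x_{j,b})$. Its free end is the port $g_{j,b}$. Counting from the port, declare every third vertex an agent. If the port is available, the path and the clause agent can be partitioned into copies of $P_3$. Otherwise, a copy serving an agent on the path must contain that agent's successor, and the clause must use its slot.

Let $\rho$ be the number of agents. For $A=P_3$ we obtain:

$(**)$ $\Lambda$ has at most $\rho$ disjoint copies of $P_3$. After the ports $g_{j,s_j}$ are deleted, it has $\rho$ such copies exactly when $s\in\mathcal L$.

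### 5.2 Direct compositions

**Lemma 5.2.** *The family $\{J_n+n\cdot A\}$ is hard in each of these cases:*

1. *$J_n$ is a subdivided star or a double broom, and $A\in\{K_3,P_4,C_4\}$.*
2. *$J_n$ is a long fountain, and $A\in\{P_4,C_4\}$.*
3. *$J_n$ is a kite, and $A=K_3$.*

*Proof.* Put $h=mn$. Let $u$ be a vertex of $J_h$ that carries $h$ leaves or subdivided edges. The host contains the rest of $J_h$, without $u$ and these attachments, and $m$ copies of $\Lambda$ with a leaf at every port.

For each input $s$, add a *selector* $u_s$. Join it to the remaining neighbors of $u$ and to the set $W_s$ of all $h$ ports $g_{j,1-s_j}$. The pattern is $J_h+(m\rho-h)\cdot A$. If some $s\in\mathcal L$, it embeds with $u$ at $u_s$.

Conversely, suppose the image of $J_h$ contains $W_s$. All but $O(1)$ copies of $A$ avoid the part of the host copied from $J_h$, and each of these contains an agent. By counting, all but $O(1)$ agents outside $W_s$ are served by such copies. In some copy of $\Lambda$ all of them are, so $s\in\mathcal L$.

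The image contains $W_s$ whenever $u$ maps to $u_s$, since their degrees agree. We check the possible images of $u$.

*Long fountain.* The host has only one triangle, and its outside neighbors are selectors.

*Kite.* Only one edge of the host lies in two triangles. Among the common neighbors of its ends, only selectors have large degree.

*Double broom.* A short path between vertices of degree above $h$ cannot pass through a gadget. Outside the gadget interiors, the host is bipartite, with the selectors on one side and all other vertices of such degree on the other. So one end of the odd path maps to a selector. By symmetry, we may assume it is $u$.

*Subdivided star.* If the center is not at a selector, it is at a port $w$. Every subdivided edge then consists of a selector and another port, or contains the slot of $w$. The copies of $A$ need $m\rho-h$ agents. Hence $J_h$ uses exactly $h$ ports and the slot of $w$, and all other agents are served. The resulting assignments satisfy the clause of $w$ and $h$ other distinguished clauses. Two of these are complementary in one gadget, which is impossible. ∎

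**Lemma 5.3.** *Let $J_n$ consist of nonadjacent vertices $u,z$ and $n$ legs, all of type $(\{u\},\{z\})$ or all of type $(\{u,z\},\{z\})$. Then $\{J_n+n\cdot P_3\}$ is hard.*

*Proof.* Take $\Lambda$ for $P_3$ and join a vertex $z$ to all ports. Give each port $g_{j,b}$ a new neighbor $w_{j,b}$ with two leaves. For the second type, also join $z$ to all $w_{j,b}$. For each input $s$, join a selector $u_s$ to all $w_{j,s_j}$. The pattern is $J_n+(\rho+n)\cdot P_3$, and it embeds if some $s\in\mathcal L$.

For the second type, the triangles of the host are exactly the sets $\{z,w_{j,b},g_{j,b}\}$. So any embedding fixes $z$ and maps $u$ to a selector.

For the first type, the images of $u,z$ are joined by $n$ internally disjoint paths of length three. They must be $z$ and a selector, or some $w_{j,b}$ and a selector $u_s$. In the latter case all neighbors of $u_s$ are internal vertices, so $b\ne s_j$. But $w_{j,b}$ and $w_{j,s_j}$ have no common neighbor, a contradiction.

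Thus $J_n$ occupies $z$ and all $w_{j,s_j}$ and $g_{j,s_j}$ for some input $s$. At most $n$ copies of $P_3$ lie outside $\Lambda$, so $(**)$ gives $s\in\mathcal L$. ∎

### 5.3 Compositions with wires

A *template* consists of a fixed graph $C$, a vertex $u$, a set $N\subseteq V(C)$ containing $u$, and sets $P,Q\subseteq V(C)\setminus\{u\}$ that are equal or disjoint. We require:

**(T)** $Q\not\subseteq N_C(u)$. Moreover, $P\not\subseteq N_C(u)$ or $Q\not\subseteq P\cup N$.

Put $D=P\cup Q$. The $n$-th graph in the *family* of the template consists of $C$, $n$ singles with neighborhood $N$, $n$ legs of type $(P,Q)$, and $n\cdot P_3$.

Fix $r\ge1$, with $r\ge2$ if $P=\emptyset$, and put $h=mn$. Build a host from $C-u$ and $m$ copies of the gadget for $P_3$.

- For each port, add a *wire*: a path $y_1,\dots,y_{2r}$ whose last vertex is the port. Join its odd vertices to $P$ and its even vertices to $Q$. If $P=\emptyset$, join $y_{2r-1}$ to $Q$ in place of $y_{2r}$.
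- Join the set $W$ of first vertices of wires to $N\setminus\{u\}$.
- For each input $s$, add a selector $u_s$ adjacent to $N_C(u)$ and to $W_s$, the set of first vertices of the wires at ports $g_{j,1-s_j}$.
- Add $K$ *dummy* legs of type $(P,Q)$, where $K=n^{O(1)}$ exceeds the number of nonselector vertices so far. If $\emptyset\ne P\ne Q$, also add $2K$ *extra* vertices with neighborhood $P$.

The pattern consists of $C$, $h$ singles with neighborhood $N$, $K+(2r-1)h$ legs, the same number of extra vertices as the host, and $m\rho$ copies of $P_3$. It is an induced subgraph of a member of the family.

If $s\in\mathcal L$, map $u$ to $u_s$ and the singles to $W_s$. Place $r-1$ legs on $y_2,\dots,y_{2r-1}$ in each wire starting in $W_s$, place $r$ legs in every other wire, and use the dummy legs. By $(**)$, this extends to an embedding.

Call an embedding $\psi$ *cheap* if $\psi(N)\subseteq N_C(u)\cup W$.

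**Lemma 5.4.** *Every embedding $\psi$ satisfies $\psi(P)=P$ and $\psi(Q)=Q$. It is cheap or maps a vertex of $N$ to a selector. If it maps a vertex of $N$ to $u_s$, then $s\in\mathcal L$. In particular, the family is hard if no cheap embedding exists.*

*Proof.* Fewer than $K$ vertices cover all edges other than dummy legs. So some leg maps to a dummy leg, and $\psi$ fixes or exchanges $P$ and $Q$. If $\emptyset\ne P\ne Q$, an exchange is impossible because of the extra vertices: by (T), $Q$ has fewer than $2K$ common neighbors.

If one of the $h$ singles maps to a selector, then $\psi$ is cheap. Otherwise each vertex of $\psi(N\setminus D)$ has at least $h$ nonselector neighbors. Outside $D$, only selectors and vertices of $N\setminus\{u\}$ can have that many. By injectivity, some vertex of $N$ maps to a selector.

Suppose a vertex of $N$ maps to $u_s$. Then all but $O(1)$ vertices of $W_s$ hold singles. By (T), every leg avoiding $C$ lies in a wire or on a dummy leg. A wire holds at most $r$ legs, and at most $r-1$ if it holds a single.

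Call a wire *regular* if it starts in $W_s$ and holds a single there and $r-1$ legs, or if it starts outside $W_s$ and holds $r$ legs. Counting legs shows that all but $O(1)$ wires are regular.

A copy of $P_3$ that avoids $C$ and the irregular wires lies in a gadget. Hence all but $O(1)$ gadgets contain $\rho$ copies and have only regular wires. Now $(**)$ gives $s\in\mathcal L$. ∎

**Lemma 5.5.** *The disjoint unions of a subdivided star, a double broom and $n\cdot P_3$ form a hard family.*

*Proof.* Let $C$ consist of a vertex $z$ and an odd path from $u$ to $u'$. Take $N=\{u\}$, $(P,Q)=(\emptyset,\{z\})$ and $r>|V(C)|$. Give $u'$ another $h$ leaves in both host and pattern.

The first and last parts of the proof of Lemma 5.4 still apply. The parity argument of Lemma 5.2, applied to the host minus $z$, shows that one of $u,u'$ maps to a selector. By symmetry, we may assume it is $u$. ∎

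**Lemma 5.6.** *Consider a template in which $C$, one single and one leg form a connected bipartite graph. Suppose $Y=C-D$ is connected and has a neighbor in $D$, and $u$ has at least three neighbors in $Y$. Let $Y_1\ni u$ and $Y_2$ be the sides of $Y$.*

1. *If $Q$ lies on the side opposite to $u$, the family is hard.*
2. *If $Q$ lies on the side of $u$, the family is hard unless the vertices of $Y_2$ with a neighbor in $Q$ lie on disjoint paths in $Y$ with the adjacency properties in (L2).*

*Suppose that in case 2 such paths exist and there is at least one. Then each of the following additions gives a hard family.*

3. *Add a vertex $z'$ with neighborhood $P$ to $C$, and add $n$ legs of type $(P,Q\cup\{z'\})$.*
4. *Add $n\cdot K_{1,n}$, provided some tail is not short.*

*Proof.* Let $\psi$ be a cheap embedding. Then $\psi(Y)$ avoids $D$ and stays within distance $|V(C)|$ of $N_C(u)\cup W$ in the host minus $D$. Call this region $G_0$. It consists of $Y-u$, the selectors, and initial segments of the paths formed by the wires and the pendant paths of the gadgets.

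The graph $G_0$ is bipartite, with the selectors on the side of $Y_1$ and $W$ on the side of $Y_2$. Since $\psi$ is cheap, it exchanges the sides of $Y$.

(1) Take $r>|V(C)|$. Then the bipartition of $G_0$ extends to $D$. Since $\psi$ fixes $P$ and $Q$, an edge between $Y$ and $D$ would map to a pair on the same side. This is impossible.

(2) Take $r=2$ if $P=\emptyset$, and $r=1$ otherwise. On the side of $Y_1$, the only vertices of $G_0$ with a neighbor in $Q$ are the second vertices of wires. So every $a\in Y_2$ with a neighbor in $Q$ maps to some $y_2$, and distinct vertices use distinct wires.

The path in $Y$ from $a$ to $u$ passes through the preimage $b$ of $y_1$. The vertices mapped beyond $y_2$ form a pendant path. They have no neighbor in $D$: the only host vertex there that can have one is $y_3$, adjacent to $Q$ when $P=\emptyset$, and its preimage lies in $Y_1$. These are the required paths.

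(3) Take $r=2$. In the host, join $z'$ to the second vertex of each wire. In the pattern, join it to the $Q$-ends of $2h$ legs. Positive inputs still give embeddings.

Apart from $z'$, every host vertex outside $D$ has only $O(1)$ neighbors that are adjacent to all of $Q$. So $\psi(z')=z'$, and the proof of Lemma 5.4 applies. Comparing degrees shows that all second vertices hold legs. Thus $\psi(Y)$ cannot pass beyond $W$ in a cheap embedding, and a connector has no possible image.

(4) Choose $r$ as in (2), but connect the wires to the gadgets through the sizes of stars. Number the ports of $\Lambda$ by $i=1,\dots,2n$ and put $a_i=2i+10$. For each copy of the $i$-th port $g=g_{j,b}$, create:

- two wires, disjoint from $g$, whose last vertices receive $a_i$ and $a_i+1$ leaves;
- a *receiver*, adjacent to $g$ and to $a_i$ new leaves.

Put the start of the first wire into $W_s$ if $s_j=b$, and the start of the second otherwise. Now $h=2mn$. For each $i$, add to the pattern $m$ stars with $a_i$ leaves and $m$ stars with $a_i+1$ leaves. For $s\in\mathcal L$, these fit at the receivers and the free ends of wires, using exactly the ports $g_{j,s_j}$.

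There is no cheap embedding. A connector would map to some $y_2$, and the longest path beyond $y_2$ has three vertices if $P=\emptyset$, and one otherwise.

As in Lemma 5.4, a vertex of $N$ therefore maps to some $u_s$, and all but $O(1)$ wires are regular. All but $O(1)$ of the new stars are centered at receivers or at ends of regular wires starting in $W_s$, and avoid $C$. There are at most $2m$ such centers for each $i$. So all but $O(1)$ centers are used, and only $O(1)$ copies of $P_3$ lie outside gadgets.

Let $i$ be the number of a port $g_{j,s_j}$. The pattern has $m+2m(2n-i)$ stars with more than $a_i$ leaves. Centers with larger index hold at most $2m(2n-i)$ of them. Thus $m-O(1)$ of them sit at receivers with index $i$ and occupy the port.

Since $m=n^2$, some gadget has all ports $g_{j,s_j}$ occupied and still contains $\rho$ copies of $P_3$. Hence $s\in\mathcal L$. ∎

## 6 Combinatorial characterizations and proofs of the dichotomies

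The *kind* of a single is its neighborhood, and the kind of a leg is its type.

**Lemma 6.1.** *Let $\mathcal F$ be hereditary and not hard. Every sequence in $\mathcal F$ has a subsequence $H_1,H_2,\dots$ with sets $S$ inducing one fixed graph, such that the following hold.*

*Every component of $H_i-S$ with a neighbor in $S$ is a single or a leg. The same kinds occur in all $H_i$, each at least $i$ times. The other components are $c$-small/thin for a fixed $c$. Moreover, one of these cases holds for all $i$:*

- **(a)** *All components of $H_i-S$ have at most two vertices.*
- **(b)** *At least $i$ components of $H_i$ avoid $S$ and contain an induced copy of a fixed $A\in\{K_3,P_4,C_4\}$.*
- **(c)** *$S$ is a skeleton with at least $i$ stars on three or more vertices. Either stars have bounded size, or there are at least $i$ stars with at least $i$ leaves.*

*Proof.* The class is splittable, so bounded sets $S$ leave small or thin components. By Lemma 5.1, only boundedly many components with at least three vertices have a neighbor in $S$. *Absorb* each of them: add it to $S$ if it is small, and add its small side to $S$ otherwise.

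A connected graph that is neither a vertex nor a star contains an induced $K_3$, $P_4$ or $C_4$. If the number of such components is unbounded, pass to a subsequence satisfying (b). Otherwise absorb them all.

If the number of stars with at least three vertices is bounded, add their centers to $S$ and obtain (a). Otherwise, pass to a subsequence in which this number tends to infinity. If, for some $j$, the $j$-th largest star has bounded size, add the centers of the larger stars to $S$. If there is no such $j$, take a diagonal subsequence. This gives (c).

Finally, pass to a subsequence in which the multiplicity of each kind is constant or tends to infinity. Add the parts of constant multiplicity to $S$, and pass to a subsequence on which $H_i[S]$ is fixed and the other multiplicities grow fast enough. ∎

### 6.1 Proof of Theorem A

One edit turns a $c$-tame graph into an $O(c)$-tame graph. For the first two conditions of Definition 2.1 this is immediate. For the third, add the two ends of the edited pair and the centers of their stars to the skeleton. For the fourth, add the parts containing the ends, which creates no new hub.

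So if $\mathcal F$ is tame, then so is $\mathcal F^{\pm q}$. Matching-splittable patterns are solved by [7, Theorem B]. Patterns with small components are kernelized by Lemma 3.2 with $S=\emptyset$. Theorem 2.4 covers the rest.

Now suppose $\mathcal F$ is not tame and $\mathcal F^{\pm2}$ is not hard. Apply Lemma 6.1 to graphs $H_i\in\mathcal F$ that are not $i$-tame. Case (a) is impossible.

In case (b), the components of $H_i$ have unbounded size, so they contain arbitrarily large induced stars. Thus $\mathcal F$ contains every $K_{1,n}+n\cdot A$. If $A=K_3$, join the center of the star to two vertices of a triangle, creating a kite. Otherwise, keep only an induced $P_3$ from one copy of $A$, complete it to a triangle, and join it to the center, creating a long fountain. Both operations use two edits, contrary to Lemma 5.2.

In case (c), there are legs. If the stars are unbounded, add the center of a largest star to $S$. The skeleton is then not nested. If the stars are bounded, it is not nested by the choice of $H_i$. Some leg type therefore fails Definition 2.1 in one of three ways.

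*Its two sets are different and nonempty.* Order them so that there are $u\in P\setminus Q$ and $z\in Q$. Keep $u$, $z$, these legs and the copies of $P_3$. Delete $uz$ if present, and apply Lemma 5.3.

*It is $(D,\emptyset)$, and $D$ is incomparable with some $N_S(v)$.* Choose $z\in D\setminus N_S(v)$ and $u\in N_S(v)\setminus D$. Keep these two vertices, the legs, the copies of $v$ and the copies of $P_3$. Delete $uz$ if present, and join $u$ to one leaf of the subdivided star at $z$. Lemma 5.6(1) applies, with $C$ consisting of the resulting three-edge path from $z$ to $u$ and three leaves at $u$.

*It is $(D,D)$, and some spoke $uv$ has $u\notin D$.* Keep one $z\in D$, the vertex $u$, the legs, the copies of $v$ and the copies of $P_3$. Delete $uz$ if present. We use Lemma 5.4 with $P=Q=\{z\}$ and $r=1$.

If $v$ is adjacent to $z$, take $V(C)=N=\{u,z\}$. No embedding is cheap, since $z$ is fixed and lies outside $N_C(u)\cup W$.

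Otherwise, join $u$ to the vertex $p$ of one leg $pq$, and take $V(C)=\{u,z,p,q\}$ and $N=\{u\}$. In a cheap embedding, $\psi(u)\in\{p\}\cup W$ is adjacent to $z$. Then $\psi(u),\psi(p),\psi(q)$ form a path in the neighborhood of $z$. This is impossible, because that neighborhood induces a matching.

Every case gives a contradiction. ∎

### 6.2 Proof of Theorem B

The positive part follows as in Theorem A. For the negative part, suppose $\mathcal F$ is not hard and has no suitable constant. Apply Lemma 6.1 to graphs $H_i$ that fail all three conditions with $c=i$. Case (a) is impossible. Every component containing a hub is large, and hence bipartite.

We use the following consequence of [7, Theorem 2.10]. A splittable hereditary class of bipartite graphs that is not small/thin contains all subdivided stars, or all double brooms with some fixed odd path length.

In case (b), apply this to the components containing hubs. Lemma 5.2(1) gives a contradiction.

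Thus case (c) holds. We show that $S$ is $c$-good for a constant independent of $i$. Condition (G1) follows from Lemma 5.3.

**Condition (G2).** Let $uv$ be exposed to $\tau$, and let $Y$ be its component in $H_i-D_\tau$. The $\tau$-legs together with any one vertex of $D_\tau$ induce a subdivided star.

Suppose first that $Y$ is a component of $H_i$. Two subdivided stars plus $n\cdot P_3$ form a hard family [7, Theorem 2.16]. By this fact and Lemma 5.5, the graphs $Y$ are $c$-thin for a fixed $c$. Every kind has unbounded multiplicity, so the small side lies in $S$. Hence $Y$ is loose.

Now suppose $Y$ has a neighbor in $D_\tau$. Order $\tau=(P,Q)$ so that $Q$ lies on the side of $u$ and $P$ on the other side. Let $Y_1\ni u$ and $Y_2$ be the sides of $Y$. Obtain $Y_0$ from $Y$ by keeping three parts of each kind. We use the core $C=H_i[D_\tau\cup Y_0]$ with $N=N_S(v)$.

If $P\not\subseteq N(u)$, then (T) holds with $P$ and $Q$ exchanged, and Lemma 5.6(1) gives hardness. Therefore
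$$P\subseteq N(u),\qquad\text{and, by exposure,}\qquad Q\not\subseteq N(v).\tag{1}$$
So (T) holds for $(P,Q)$, and Lemma 5.6(2) supplies the paths of (L2) in $Y_0$.

The connectors have degree at most two in $Y_0$, and no two share a neighbor there. Since three parts of each kind were kept, no end of a spoke in $Y$ has a neighbor in $Q$. Thus all spokes in $Y$ are exposed to $\tau$.

Apply (1) to each of these spokes. A hub in $Y_2$ would be adjacent to all of $Q$, which is impossible. So all hubs of $Y$ lie in $Y_1$ and are adjacent to all of $P$.

If $Y$ contained legs, they would give a subdivided star at a hub of $Y$ with no edge to a subdivided star formed by the $\tau$-legs and a vertex of $Q$. This is again hard. Hence $Y$ has no legs, and $Y_1\subseteq S$.

Finally, connectors and tail vertices are not hubs, and connectors are not singles. A tail vertex has only connectors and tail vertices as neighbors, so it is not a single either. The paths therefore lie in $S$, and $Y$ is loose.

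**Condition (G3).** Let $Y$ be any nondetached component that is loose for $\tau=(P,Q)$. Let $uv$ be a spoke in $Y$, and let $\tau'\ne\tau$ be another type. As $Y$ has no legs, it avoids $D_{\tau'}$. There are two possibilities.

(i) *The spoke is not exposed to $\tau'$.* Since $N(v)\subseteq Y$ and $N(u)\setminus Y=P$, we get $\tau'=(P',\emptyset)$ with $\emptyset\ne P'\subseteq P$.

(ii) *The spoke is exposed to $\tau'$.* Its component in $H_i-D_{\tau'}$ has no legs, so it avoids $D_\tau$ and equals $Y$. By (L1), $\tau'=(P,Q')$ and $N(Y)\subseteq P\cup(Q\cap Q')$.

Now suppose $Y$ has a connector. In case (ii), delete all but one vertex of $Q\triangle Q'$. Lemma 5.6(3) then gives hardness. So every other type satisfies (i).

If there is such a type $\tau'$, then both sets in $\tau$ are nonempty. Suppose $\tau'$ also had a nondetached loose component. Its ordering would be $(\emptyset,P')$. Applying alternatives (i) and (ii) to that component would force one set in $\tau$ to be empty, a contradiction. This proves the first part of (G3).

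If stars are unbounded, Lemma 5.6(4) shows that all tails are short. This proves the second part.

Thus $S$ is $c$-good for a fixed $c$, contrary to the choice of $H_i$. ∎

### 6.3 Two edits are necessary

**Proposition 6.2.** *Let $\mathcal F$ be the hereditary closure of the graphs $K_{1,n}+n\cdot P_4$. Then $\mathcal F$ is not tame, but $\mathcal F^{\pm1}$-Subgraph Test has a polynomial kernel.*

*Proof.* The components are unbounded, and every skeleton must meet every copy of $P_4$. So $\mathcal F$ is not tame.

A graph in $\mathcal F^{\pm1}$ is $8$-small/thin, unless it consists of paths with at most four vertices and a triangle with leaves at one vertex $u$. Call this last component $J$. By Lemma 3.2, it suffices to find $k^{O(1)}$ candidate images for $u$.

Let $U$ be a union of representative sets for the paths. Among the copies of $J$ whose triangle avoids $U$, if any, choose a copy $J^*$ with the fewest leaves in $U$. The candidates are the vertices of $U$, the neighbors of those vertices of $U$ that have degree below $k$, and the center of $J^*$.

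Take a solution with all paths in $U$. If its triangle contains a vertex $x\in U$, then either the image of $u$ is a candidate, or $x$ has degree at least $k$ and can serve as the center.

Otherwise, each of its leaves $w\in U$ starts a four-vertex path that meets $U$ only in $w$. As in Section 4.1, any path of the pattern can be parked on $w$. Replace the copy of $J$ by $J^*$. By the choice of $J^*$, at least as many vertices of $U$ are released as are newly occupied, so all displaced paths can be parked. ∎
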